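\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of global regularity for the Euler alignment system
with mildly singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An and Ryzhik proved that the one-dimensional Euler alignment system with a
mildly singular, non-integrable kernel has a unique global smooth solution for
all smooth periodic data without vacuum. We give an elementary proof of this
theorem, under fewer assumptions on the kernel. The main step is a maximum
principle for $\rho_x/\rho^2$, where $\rho$ is the density. It gives a Lipschitz
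bound on $\rho$, uniform in time, directly from the upper and lower bounds on
$\rho$. No H\"older estimate or modulus of continuity is needed.
\end{abstract}

\section{Introduction}

\subsubsection*{The Euler alignment system}

In the Cucker-Smale model \cite{CS}, each member of a flock steers its velocity
toward those of the others, with a weight $\psi$ that decreases with the
distance. At the macroscopic level, the density $\rho(t,x)$ and the velocity
$u(t,x)$ of a one-dimensional flock obey the Euler alignment system
\begin{align}
&\rho_t+(\rho u)_x=0,\label{mass}\\
&u_t+uu_x=\int_\R\psi(z)\,[u(t,x+z)-u(t,x)]\,\rho(t,x+z)\,dz.\label{velocity}
\end{align}
Whether the alignment prevents shocks depends on the size of $\psi$ near the
origin. For Lipschitz kernels there is a critical threshold, and data on the
wrong side of it blow up \cite{CCTT,TT}. Thresholds persist for unbounded
integrable kernels \cite{Tan20}. For $\psi(z)=|z|^{-1-\alpha}$ with
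$0<\alpha<2$, all smooth periodic data with a positive density give global
smooth solutions. This is due to Do, Kiselev, Ryzhik and Tan \cite{DKRT} and to
Shvydkoy and Tadmor \cite{ST1,ST2,ST3}, and it can fail if vacuum is allowed
\cite{Tan19}. The modulus of continuity method used in \cite{DKRT} has since
been extended to kernels with long-range misalignment \cite{MTX} and to
unidirectional flows in higher dimensions \cite{TX}, in both cases for
singularities of a fixed positive order $\alpha$.

An and Ryzhik \cite{AR} proved global regularity in the borderline regime,
where $\psi$ is not integrable but is less singular than every
$|z|^{-1-\alpha}$. A typical example equals $1/|z|$ near the origin. Most of
their proof is a De Giorgi type iteration, which gives a weak H\"older estimate
for linear integro-differential equations with a rough drift. That estimate is
then used to control $\rho_x$, and again for each higher derivative. We know of
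no other proof for this class of kernels. The purpose of this paper is to show
that the H\"older theory can be avoided altogether.

\subsubsection*{The main results}

We assume the following about the kernel.

(i) The function $\psi$ is even, and is positive and non-increasing on
$(0,\infty)$.

(ii) It is integrable at infinity but not at the origin:
\begin{equation}\label{defM}
M(r):=\int_r^\infty\psi(z)\,dz<\infty\ \hbox{ for $r>0$},\qquad
M(r)\to\infty\ \hbox{ as $r\to0$}.
\end{equation}

(iii) For every $\alpha>0$ there is a constant $c_\alpha$ with
\begin{equation}\label{mild}
\psi(r)\le c_\alpha r^{-1-\alpha}\quad\hbox{for $0<r\le1$}.
\end{equation}
Every kernel considered in \cite{AR} has these properties. We do not need the
other hypotheses of that paper: a pointwise lower bound on $\psi$, a doubling
condition, a H\"ormander-Mikhlin condition, and the monotonicity of
$r\psi(r)/M(r)$ and of $r^\gamma M(r)$. Thus, the next theorem contains
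\cite[Theorem~1.1]{AR}.

\begin{thm}\label{thm-main}
Assume (i)--(iii), and let $\rho_0>0$ and $u_0$ be smooth and $2\pi$-periodic.
Then (\ref{mass})--(\ref{velocity}) has a unique smooth periodic solution,
defined for all $t\ge0$, with the initial data $(\rho_0,u_0)$.
\end{thm}

The main ingredient is an a priori estimate that is uniform in time.

\begin{thm}\label{thm-lip}
Under the same assumptions, there are positive constants $b$, $B$ and $K$,
depending only on $\psi$, $\rho_0$ and $u_0$, such that every smooth periodic
solution with these data satisfies
\[
b\le\rho(t,x)\le B,\qquad |\rho_x(t,x)|\le K
\]
throughout its interval of existence.
\end{thm}

Let us explain the proof. Set
\begin{equation}\label{defL}
\cL f(x)=\int_\R\psi(z)\,[f(x)-f(x+z)]\,dz,\qquad D=\partial_t+u\partial_x.
\end{equation}
It is well known that $u_x$ equals $\cL\rho$ up to a lower order term. The
continuity equation gives
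\[
D\rho_x=-\rho u_{xx}-2u_x\rho_x .
\]
At a point where $|\rho_x|$ has a large maximum $1/r$, the first term on the
right provides a damping rate of order $M(r)$. The second term may produce a
growth rate of the same order, and in \cite{AR} the H\"older estimate serves to
make it smaller. We remove this term by differentiating the specific volume
$1/\rho$ instead of $\rho$:
\begin{equation}\label{idea}
Dq=-\frac{u_{xx}}{\rho},\qquad q:=\frac{\rho_x}{\rho^2}=-\Big(\frac1\rho\Big)_x .
\end{equation}
The price is that we must now estimate $\cL\rho_x$ at a maximum of $|q|$, which
need not be a maximum of $|\rho_x|$. We show that if this maximum is $1/r$, then
the damping rate is still at least $cM(r)-CJ(r)$, where
\begin{equation}\label{defJ}
J(r):=\frac1r\int_0^r z\psi(z)\,dz .
\end{equation}
For a mildly singular kernel, $J(r)$ is much smaller than $M(r)$ along a
sequence $r\to0$. For instance, if $\psi(z)=1/|z|$ near the origin, then
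$J(r)=1$ while $M(r)\sim\log(1/r)$. If $r$ is far enough along this sequence,
then $|q|$ can never reach the level $1/r$. The argument uses the weakness of the
singularity. For $\psi(z)=|z|^{-1-\alpha}$, $0<\alpha<1$, the ratio $J/M$ is a
positive constant, and we do not recover the results of \cite{DKRT,ST3}.

Several of the tools are known. The link between $u_x$ and $\cL\rho$ comes from
\cite{CCTT,DKRT,ST1}. We use it in the form of a scalar equation for the
cumulative mass, as Leslie and Tan \cite{LT} did for locally integrable kernels,
following Brenier and Grenier \cite{BG}. The identity (\ref{idea}) is classical,
and weighted derivatives of the density are standard unknowns for
one-dimensional viscous fluids; see \cite{CDS}, which also treats alignment
models. Our treatment of the tail of $\cL\rho_x$ is a form of the nonlinear
maximum principle of Constantin and Vicol \cite{CV}, which is used in
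\cite{ST3,AR} as well. The step we believe to be new is the combination of
(\ref{idea}) with the comparison of $J$ and $M$. All the proofs are given below.
From the literature we take only the textbook local theory of semilinear heat
equations, which we use to construct the solution by vanishing viscosity.

We write $\T=\R/2\pi\mathbb Z$, and denote by $\|f\|$ the supremum norm in $x$
and by $f^{(n)}$ the $n$-th derivative in $x$. The constant $C$ may change from
one occurrence to the next.

\section{Preliminaries}

\subsection{A scalar form of the Euler alignment system}

By (\ref{defM}) and (\ref{mild}), the function $\min(1,|z|)\psi(z)$ is
integrable. Hence, for $f\in C^1(\T)$ the integral in (\ref{defL}) converges
absolutely, and
\begin{equation}\label{Lbound}
\|\cL f\|\le C\|f_x\|.
\end{equation}
On smooth periodic functions, $\cL$ commutes with differentiation.

Let $\kappa$ be the mean of $\rho_0$ over $\T$. We will work with functions
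$m$ of the form $\kappa x+\Phi$, with $\Phi$ periodic in $x$, and for those we
set $\cL m:=\cL\Phi$. One of them is $m_0(x)=\int_0^x\rho_0(y)\,dy$, which is a
diffeomorphism of $\R$ because $\rho_0>0$. Therefore, the relation
\[
h(m_0(x))=u_0(x)-\cL m_0(x)
\]
defines a smooth $2\pi\kappa$-periodic function $h$. We put
$H=\|h'\|+\|h''\|$. For $\eps\ge0$, consider the problem
\begin{equation}\label{scalar}
m_t+um_x=\eps m_{xx},\qquad u=\cL m+h(m),\qquad m(0,x)=m_0(x).
\end{equation}
Its solutions are always understood to be smooth, with $m-\kappa x$ periodic.

\begin{lemma}\label{lem-scalar}
The smooth periodic solutions of (\ref{mass})--(\ref{velocity}) with the data
$(\rho_0,u_0)$ are exactly the pairs $(m_x,\cL m+h(m))$, where $m$ solves
(\ref{scalar}) with $\eps=0$.
\end{lemma}

\begin{proof}
Let $\rho$ and $u$ be smooth and periodic, with the given initial values. Then
(\ref{mass}) holds if and only if $\rho=m_x$ for some $m$ with $Dm=0$ and
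$m(0,\cdot)=m_0$. Indeed, in one direction we differentiate $Dm=0$, and in the
other we take $m=m_0-\int_0^t\rho u\,ds$. For such $m$ we have $Dh(m)=0$ and
\[
D\cL m=u\cL\rho-\cL(\rho u)=\int_\R\psi(z)\,[u(x+z)-u(x)]\,\rho(x+z)\,dz.
\]
Thus, (\ref{velocity}) is equivalent to $D(u-\cL m-h(m))=0$. The expression in
parentheses vanishes at $t=0$, so this is equivalent to $u=\cL m+h(m)$.
\end{proof}

From now on we write $\rho=m_x$ for any solution of (\ref{scalar}). Then
$\int_\T\rho\,dx=2\pi\kappa$, and
\begin{equation}\label{rho}
D\rho-\eps\rho_{xx}=-\rho u_x,\qquad u_x=\cL\rho+h'(m)\rho .
\end{equation}

\subsection{A property of the influence kernel}

The next lemma is the only place where we use (\ref{mild}) for arbitrarily
small $\alpha$.

\begin{lemma}\label{lem-scale}
We have $\displaystyle\liminf_{r\to0}J(r)/M(r)=0$.
\end{lemma}

\begin{proof}
The function $S=J+M$ is locally Lipschitz on $(0,\infty)$, and $S'(r)=-J(r)/r$
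almost everywhere. If the claim fails, there is $\delta\in(0,1)$ such that
$J\ge\delta S$ near $r=0$. There we have
$(r^\delta S)'=r^{\delta-1}(\delta S-J)\le0$, so $r^\delta S(r)$ stays bounded
away from zero as $r\to0$. However, (\ref{mild}) with $\alpha=\delta/2$ gives
$S(r)\le Cr^{-\delta/2}$ for $r\le1$, a contradiction.
\end{proof}

\subsection{Upper and lower bounds on the density}

For $\eps=0$, the following bounds are in \cite{AR}; see also
\cite{DKRT,LS,ST2}. We argue as in \cite{AR} for the lower bound. For the upper
bound, the conservation of mass is enough.

\begin{proposition}\label{prop-density}
There are constants $0<b<B$, depending only on $\psi$ and the initial data, such
that $b<\rho<B$ for every solution of (\ref{scalar}) with $\eps\ge0$.
\end{proposition}

\begin{proof}
By (\ref{defM}), there is $s\in(0,\pi)$ with
$\int_{s<|z|<\pi}\psi(z)\,dz\ge H+1$. Choose $0<b<\min\rho_0$ and
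$B>\max\rho_0$ so that
\[
2\pi\psi(\pi)(\kappa-b)>Hb,\qquad B>2\pi\kappa\psi(s).
\]
Suppose that $\rho$ reaches $b$ or $B$ for the first time at a point $(t,x)$.
If $\rho(t,x)=B$, then $D\rho-\eps\rho_{xx}\ge0$ at this point. The integrand in
$\cL\rho$ is non-negative and $\rho(t,\cdot)>0$, so
\[
\cL\rho(t,x)\ge\int_{s<|z|<\pi}\psi(z)\,[B-\rho(t,x+z)]\,dz
\ge(H+1)B-2\pi\kappa\psi(s)>HB .
\]
Thus, $u_x(t,x)>0$, which contradicts (\ref{rho}). If $\rho(t,x)=b$, then
$D\rho-\eps\rho_{xx}\le0$ at this point. The integrand is now non-positive, so
\[
\cL\rho(t,x)\le\psi(\pi)\int_{-\pi}^{\pi}[b-\rho(t,x+z)]\,dz
=2\pi\psi(\pi)(b-\kappa)<-Hb .
\]
Thus, $u_x(t,x)<0$, which again contradicts (\ref{rho}).
\end{proof}

\section{The proof of Theorem~\ref{thm-lip}}

\subsection{A nonlinear maximum principle for the weighted slope}

\begin{lemma}\label{lem-max}
Let $\rho$ be a smooth periodic function with $0<b\le\rho\le B$, and let
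$q=\rho_x/\rho^2$. If $|q(x)|=\|q\|=1/r$ for some $x\in\T$ and $r>0$, then
\begin{equation}\label{key}
\frac{\cL\rho_x(x)}{q(x)}\ge2b^2M(r)-4(B+B^3)J(r).
\end{equation}
\end{lemma}

\begin{proof}
Reflecting $\rho$ about $x$ changes the signs of both $q(x)$ and $\cL\rho_x(x)$,
so we may assume that $q(x)=1/r$. We split the integral defining $\cL\rho_x(x)$
at $|z|=r$.

We have $\rho_x\le\rho^2/r$ everywhere, with equality at $x$, and also
$|(\rho^2)_x|=2\rho^3|q|\le2B^3/r$. Hence,
\[
\rho_x(x)-\rho_x(x+z)\ge\frac{\rho^2(x)-\rho^2(x+z)}{r}\ge-\frac{2B^3|z|}{r^2},
\]
and therefore
\begin{equation}\label{near}
\int_{|z|<r}\psi(z)\,[\rho_x(x)-\rho_x(x+z)]\,dz\ge-\frac{4B^3}{r}J(r).
\end{equation}

Since $\psi$ is positive and non-increasing, the second mean value theorem
gives, for each $R>r$, a point $\xi\in[r,R]$ such that
\[
\int_r^R\psi(z)\rho_x(x+z)\,dz=\psi(r)\,[\rho(x+\xi)-\rho(x+r)]\le B\psi(r).
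\]
The same bound holds for the integral over $(-R,-r)$. The monotonicity of $\psi$
also gives $r\psi(r)\le2J(r)$. Letting $R\to\infty$ and using
$\rho_x(x)\ge b^2/r$, we obtain
\begin{equation}\label{far}
\int_{|z|>r}\psi(z)\,[\rho_x(x)-\rho_x(x+z)]\,dz
\ge\frac{2b^2}{r}M(r)-\frac{4B}{r}J(r).
\end{equation}
Adding (\ref{near}) and (\ref{far}) and multiplying by $r$ gives (\ref{key}).
\end{proof}

\subsection{The Lipschitz bound on the density}

\begin{proposition}\label{prop-lip}
There are $K>0$ and $\eps_0>0$, depending only on $\psi$ and the initial data,
such that $|\rho_x|\le K$ for every solution of (\ref{scalar}) with
$0\le\eps\le\eps_0$.
\end{proposition}

\begin{proof}
Take $b$ and $B$ from Proposition~\ref{prop-density}. By Lemma~\ref{lem-scale}
and (\ref{defM}), we can fix $r\in(0,1)$ so that $r\|\rho_0'/\rho_0^2\|<1$ and
\begin{equation}\label{choice}
2b^2M(r)-4(B+B^3)J(r)>HB^2+1 .
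\end{equation}
Set $\eps_0=r^2/(2B^3)$. We claim that $q=\rho_x/\rho^2$ satisfies $|q|<1/r$ at
all times, which proves the proposition with $K=B^2/r$.

Since $\rho_{xx}/\rho^2=q_x+2\rho q^2$, equation (\ref{rho}) can be written as
\[
D\Big(\frac1\rho\Big)=\frac{u_x}{\rho}-\eps\,(q_x+2\rho q^2).
\]
When we differentiate in $x$, the terms $u_x(1/\rho)_x$ on the two sides cancel.
As $q=-(1/\rho)_x$, the result is
\[
Dq=-\frac{u_{xx}}{\rho}+\eps\,(q_{xx}+4\rho qq_x+2\rho^2q^3).
\]
Inserting $u_{xx}=\cL\rho_x+\rho^2[h''(m)+h'(m)q]$, we arrive at
\begin{equation}\label{qeq}
\rho\,[\,q_t+(u-4\eps\rho q)q_x-\eps q_{xx}\,]
=-\cL\rho_x-\rho^2[h''(m)+h'(m)q]+2\eps\rho^3q^3 .
\end{equation}
The claim holds at $t=0$. Suppose that $|q|$ reaches $1/r$ for the first time at
a point $(t,x)$. At this point $q_x=0$, $q_t/q\ge0$ and $q_{xx}/q\le0$. We divide
(\ref{qeq}) by $q$ and apply Lemma~\ref{lem-max}. Since $|q|>1$ there, we get
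\[
0\le-2b^2M(r)+4(B+B^3)J(r)+HB^2+\frac{2\eps B^3}{r^2}.
\]
The last term is at most $1$, so this contradicts (\ref{choice}).
\end{proof}

Theorem~\ref{thm-lip} follows from Lemma~\ref{lem-scalar} and
Propositions~\ref{prop-density} and~\ref{prop-lip} with $\eps=0$.

\section{Global existence and uniqueness of smooth solutions}

The rest of the proof is routine. We first solve the viscous problem.

\begin{lemma}\label{lem-viscous}
For each $\eps>0$, the problem (\ref{scalar}) has a solution defined for all
$t\ge0$.
\end{lemma}

\begin{proof}
The periodic function $\Phi=m-\kappa x$ must solve
\[
\Phi_t-\eps\Phi_{xx}=N(\Phi):=-(\kappa+\Phi_x)\,[\cL\Phi+h(\kappa x+\Phi)] .
\]
Let $k\ge0$. By (\ref{Lbound}), the map $N:C^{k+1}(\T)\to C^k(\T)$ is Lipschitz
on bounded sets. The heat semigroup maps $C^k(\T)$ to $C^{k+1}(\T)$ with norm at
most $C_\eps(1+t^{-1/2})$. The contraction principle, applied to the Duhamel
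formula, therefore gives a unique local solution in $C^{k+1}(\T)$, which
continues as long as its norm in this space stays bounded
\cite[Chapter~15, \S1]{Taylor}.

For $k\ge1$, the Leibniz rule and (\ref{Lbound}) give
$\|N(\Phi)\|_{C^k}\le C(1+\|\Phi\|_{C^{k+1}})$, where $C$ depends on $\Phi$ only
through a bound on $\|\Phi\|_{C^k}$. By the Duhamel formula and the Gronwall
inequality with the kernel $t^{-1/2}$ \cite[Lemma~7.1.1]{Henry}, a $C^k$ bound on
a finite time interval implies a $C^{k+1}$ bound on that interval. Thus, the
solution exists and is smooth as long as $\|\Phi\|_{C^1}$ stays bounded.
Proposition~\ref{prop-density} bounds $\Phi_x$, hence $N(\Phi)$, and then the
Duhamel formula gives $\|\Phi(t)\|\le C(1+t)$. The solution is therefore global.
\end{proof}

We will use the linear maximum principle twice. If $\rho\ge0$, $\eps\ge0$, and
$f$ is smooth and periodic, then
\begin{equation}\label{linear}
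f_t+uf_x+\rho\cL f-\eps f_{xx}=g\quad\hbox{implies}\quad
\|f(t)\|\le\|f(0)\|+\int_0^t\|g(s)\|\,ds .
\end{equation}
This holds because $f_x=0$, $\cL f\ge0$ and $f_{xx}\le0$ at a spatial maximum of
$f$, and the same applies to $-f$.

\begin{proposition}\label{prop-higher}
For all $n\ge0$ and $T>0$ there is $C_{n,T}$ such that the solutions of
(\ref{scalar}) with $0<\eps\le\eps_0$ satisfy $\|\rho^{(n)}(t)\|\le C_{n,T}$ for
$0\le t\le T$.
\end{proposition}

\begin{proof}
The cases $n=0$ and $n=1$ are Propositions~\ref{prop-density}
and~\ref{prop-lip}. Let $n\ge2$, and assume the bounds for all lower orders. The
function $f=\rho^{(n)}$ satisfies the equation in (\ref{linear}) with
\[
g=-\rho\,\partial_x^{n+1}h(m)-\sum_{j=1}^n\binom{n+1}{j}u^{(j)}\rho^{(n+1-j)} .
\]
We have $u^{(j)}=\cL\rho^{(j-1)}+\partial_x^jh(m)$. Hence, (\ref{Lbound}), the
chain rule and the induction hypothesis give, on $[0,T]$ and uniformly in $\eps$,
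\[
\|u^{(j)}\|\le C\ \hbox{ for $1\le j\le n-1$},\qquad
\|u^{(n)}\|+\|\partial_x^{n+1}h(m)\|\le C(1+\|f\|).
\]
In the sum, the term $j=1$ is a multiple of $u_xf$, the term $j=n$ is a multiple
of $u^{(n)}\rho_x$, and the other terms are bounded. As $n\ge2$, both $u_x$ and
$\rho_x$ are bounded, so $\|g\|\le C(1+\|f\|)$. We conclude by (\ref{linear}) and
the Gronwall inequality.
\end{proof}

\subsubsection*{The proof of Theorem~\ref{thm-main}}

Let $m^\eps$, $0<\eps\le\eps_0$, be the solutions given by
Lemma~\ref{lem-viscous}. By Proposition~\ref{prop-higher}, (\ref{Lbound}) and
(\ref{scalar}), the functions $m^\eps_t$ are bounded in $C^k(\T)$ on $[0,T]$,
uniformly in $\eps$, for all $k$ and $T$. Hence, so are $m^\eps-\kappa x$. By the
Arzel\`a-Ascoli theorem and a diagonal argument, along a sequence $\eps\to0$ the
functions $m^\eps-\kappa x$ converge in $C([0,T];C^k(\T))$ for all $k$ and $T$.
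The limit $m$ of $m^\eps$ satisfies
\[
m(t)=m_0-\int_0^t[\cL m+h(m)]\,m_x\,ds .
\]
It is therefore smooth in $t$ as well, and solves (\ref{scalar}) with $\eps=0$.
Lemma~\ref{lem-scalar} now gives a global smooth solution of
(\ref{mass})--(\ref{velocity}).

For uniqueness, let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be smooth periodic
solutions on $[0,T]$ with the data $(\rho_0,u_0)$, and let $m_1$ and $m_2$ be the
functions associated with them by Lemma~\ref{lem-scalar}. The difference
$w=m_1-m_2$ is periodic, vanishes at $t=0$, and satisfies
\[
w_t+u_1w_x+\rho_2\cL w=-\rho_2\,[h(m_1)-h(m_2)] .
\]
We have $0<\rho_2<B$ by Proposition~\ref{prop-density}, so (\ref{linear}) gives
$\|w(t)\|\le BH\int_0^t\|w(s)\|\,ds$. Thus, $w=0$, and the two solutions
coincide.\qed

\end{document}
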